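\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\rr}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\up}{{\mathbb R^{1+n}_+}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Smoothing and Shocks for Fractional Conservation Laws]
{Optimal Smoothing and Shock Structure for Fractional Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of differentiability that the equation
$\partial_tu+\dive f(u)+(-\Delta)^\alpha\phi(u)=0$ gives to bounded integrable
data, for all $0<\alpha<1$, all dimensions and an arbitrary flux $f$. If
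$\phi^{-1}$ is H\"older continuous of order $1/m$, then the entropy solution gains
$\min\{1,2\alpha/(m-1)\}$ derivatives in $L^1_{\rm loc}$, up to a logarithm when
$m=1+2\alpha$. Below order one, this condition on $\phi$ is also necessary. In
particular, supercritical fractal conservation laws send rough data into $BV$
instantly, with the same sharp constant as the linear equation, and their entropy
defect is carried by a rectifiable shock set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}\label{s1}

We fix the equation, recall what is known about its smoothing effect, and state our results.

\subsection{The fractional conservation law}
Let $n\ge1$, $\alpha\in(0,1)$ and $\up:=(0,\infty)\times\rn$. The Fourier multiplier with symbol $|\xi|^{2\alpha}$ is
$$
\Lambda g(x):=(-\Delta)^\alpha g(x)
=c_{n,\alpha}\,\mathrm{p.v.}\!\int_\rn\frac{g(x)-g(y)}{|x-y|^{n+2\alpha}}\,dy.
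$$
We denote by $\Lambda_{<r}$ and $\Lambda_{>r}$ the parts of this integral over $|x-y|<r$ and $|x-y|>r$. Our subject is the Cauchy problem
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+\dive f(u)+(-\Delta)^\alpha\phi(u)=0&\hbox{in }\up;\\
u(0,\cdot)=u_0&\hbox{in }\rn,
\end{cases}
\end{equation}
under the standing assumptions
$$
\begin{cases}
f:\rr\to\rn\ \hbox{and}\ \phi:\rr\to\rr\ \hbox{are Lipschitz with constant }L;\\
\phi\ \hbox{is nondecreasing and}\ \phi(0)=0;\\
u_0\in L^1(\rn)\ \hbox{and}\ \|u_0\|_{L^\infty}\le M.
\end{cases}
$$
The solution takes values in $[-M,M]$, so locally Lipschitz nonlinearities are covered as well. The choice $\phi(u)=u$ gives the fractal conservation laws. The choice $\phi(u)=|u|^{m-1}u$ gives the fractional porous medium equation with convection.

Following Alibaud \cite{A} and Cifani--Jakobsen \cite{CJ}, we call a bounded $u\in C([0,\infty);L^1(\rn))$ with $u(0)=u_0$ an \emph{entropy solution} of \eqref{eq} if
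\begin{equation}\label{ent}
\begin{split}
\iint_\up\Big(&|u-k|\partial_t\psi+\sgn(u-k)\big(f(u)-f(k)\big)\cdot\nabla\psi\\
&-|\phi(u)-\phi(k)|\Lambda_{<r}\psi-\sgn(u-k)\,\psi\,\Lambda_{>r}\phi(u)\Big)\,dxdt\ge0
\end{split}
\end{equation}
for all $k\in\rr$, $r>0$ and $0\le\psi\in C_0^\infty(\up)$. Here $\sgn0=0$. It is proved in \cite{CJ} that there is exactly one entropy solution and that it satisfies \eqref{eq} in the sense of distributions. The letter $u$ always refers to this solution.

We write $\delta_hg(x):=g(x+h)-g(x)$. Unless otherwise stated, the constants in $\lesssim$, $\gtrsim$ and $\approx$ depend only on $n,\alpha,L,M$ and on the numbers $m,\kappa$ in \eqref{H} below.

\subsection{Regularity for the fractional conservation law}
The problem of finding the exact order of smoothing of a scalar conservation law goes back to Lions, Perthame and Tadmor \cite{LPT}. Tadmor and Tao \cite{TT} studied it for degenerate convection-diffusion equations. For the porous medium equation they obtained every order below $2/(m+1)$, and Gess \cite{G} raised this to $2/m$. The next two results describe \eqref{eq} when one of its two mechanisms is absent. We quote them only for comparison.

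\begin{theorem}\label{known}
\leavevmode

\noindent{\rm(i)} \cite{GS} If $f=0$ and $\phi(u)=|u|^{m-1}u$ with $m>1$, then
$$
u\in L^m\big(0,T;W^{s,m}(\rn)\big),\quad\forall\,0<s<2\alpha/m\ \ \&\ \ T<\infty.
$$

\noindent{\rm(ii)} \cite{GJ} If $\phi=0$, $n\ge2$ and $f\in C^2$, then some bounded entropy solution fails to belong to $BV_{\rm loc}(\rn)$ at every positive time.
\end{theorem}

Part (i), due to Gess and Sauer, also allows an integrable force, and it is optimal among estimates that reach the initial time. For $f=0$ there is in addition a H\"older theory \cite{VPQR}.

When both mechanisms are present, the question is already of interest for $\phi(u)=u$ and smooth $f$. Solutions become smooth if $\alpha>1/2$ \cite{DGV,DI}; for the critical Burgers equation, $\alpha=1/2$, see \cite{KNS,CC}. In the supercritical range $\alpha<1/2$ shocks form \cite{ADV}, and the convection cannot be treated as a perturbation. The energy inequality then yields $\alpha$ derivatives, and for the one-dimensional Burgers flux an Ole\u{\i}nik inequality yields a $BV$ bound \cite{AA}. As far as we know, it has remained open whether rough data become $BV$ for a general flux or in higher dimensions, and what the exact order is when $\phi$ degenerates.

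Our first theorem answers both questions. For $m\ge1$ and $\kappa>0$, consider the condition
\begin{equation}\label{H}
\phi(b)-\phi(a)\ge\kappa(b-a)^m,\quad\forall\,-M\le a\le b\le M.
\end{equation}
It holds for $|u|^{m-1}u$. It also follows from the hypothesis $|\{\phi'\le\ep\}|\le C\ep^{1/(m-1)}$ used in velocity averaging: choose $\ep$ so that the right side equals $(b-a)/2$. Put $\sigma:=2\alpha/(m-1)$, with $\sigma=\infty$ if $m=1$, and for $0<r\le1$ put
$$
\omega_\sigma(r):=
\begin{cases}
r^\sigma&\hbox{if }\sigma<1;\\
r\big(\ln\frac er\big)^{\frac m{m-1}}&\hbox{if }\sigma=1;\\
r&\hbox{if }\sigma>1.
\end{cases}
$$

\begin{theorem}\label{t1}
\leavevmode

\noindent{\rm(i)} If
$$
\begin{cases}
\phi\ \hbox{satisfies \eqref{H}};\\
(t,x_0)\in\up;\\
0<|h|\le R:=\min\{1,t\}^{\frac1{2\alpha}},
\end{cases}
$$
then
$$
\int_{B(x_0,1)}|u(t,x+h)-u(t,x)|\,dx\lesssim\omega_\sigma\Big(\frac{|h|}R\Big).
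$$
In particular, if $m<1+2\alpha$, then $u(t)\in BV_{\rm loc}(\rn)$ for every $t>0$.

\smallskip
\noindent{\rm(ii)} If
$$
\begin{cases}
\phi\ \hbox{satisfies \eqref{H}};\\
0<\tau<T<\infty;\\
x_0\in\rn\ \ \&\ \ 0<|h|\le1,
\end{cases}
$$
then, with a constant that also depends on $\tau$ and $T$,
$$
\int_\tau^T\!\!\int_{B(x_0,1)}|\delta_h\phi(u)|\,dxdt\lesssim
\begin{cases}
|h|^{\min\{1,m\sigma\}}&\hbox{if }m\sigma\ne1;\\
|h|\ln\frac e{|h|}&\hbox{if }m\sigma=1.
\end{cases}
$$
Hence $u\in L^m\big(\tau,T;W^{s,m}_{\rm loc}(\rn)\big)$ for $0<s<\min\{\sigma,1/m\}$.

\smallskip
\noindent{\rm(iii)} Conversely, let $f=0$ and $0<s\le1$. Suppose that there is a constant $C_0$ such that
$$
\int_{B(0,1)}|u(1,x+h)-u(1,x)|\,dx\le C_0|h|^s
$$
for all $|h|\le1$ and all $u_0\in L^1(\rn)$ with $\|u_0\|_{L^\infty}\le M$. Then \eqref{H} holds with $m=1+2\alpha/s$ and some $\kappa>0$.
\end{theorem}

Thus, for $0<s<1$, a uniform gain of $s$ derivatives holds for every flux if and only if $\phi$ has an inverse on $\phi([-M,M])$ that is H\"older continuous of order $s/(s+2\alpha)$. For $\phi(u)=|u|^{m-1}u$ with $m>1+2\alpha$, the exponent $2\alpha/(m-1)$ in (i) cannot be increased. For $\alpha<1/2$, part (ii) shows that at positive times the order $2\alpha/m$ of Theorem \ref{known}(i) is exceeded in $L^m$ too, whatever the flux. We do not know whether the logarithms in the two borderline cases are needed.

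\subsection{Variation and shocks for the fractional conservation law}
For linear diffusion we can find the best constant. Let
$$
K_t^{(\alpha)}(x):=(2\pi)^{-n}\int_\rn e^{ix\cdot\xi-t|\xi|^{2\alpha}}\,d\xi
$$
be the fractional heat kernel. Carlen and Loss \cite{CL} showed that viscous conservation laws obey sharp decay estimates of the heat equation between Lebesgue spaces. Our second theorem is a result of this kind for increments and derivatives.

\begin{theorem}\label{t2}
If $\phi(u)=u$, then
$$
\|\delta_hu(t)\|_{L^1}\le\|u_0\|_{L^1}\big\|\delta_hK_t^{(\alpha)}\big\|_{L^1},\quad\forall(t,h)\in\up.
$$
Consequently, for each unit vector $e$, the derivative $\partial_eu(t)$ is a measure and
$$
|\partial_eu(t)|(\rn)\le\frac2\pi\,\Gamma\Big(1+\frac1{2\alpha}\Big)\,t^{-\frac1{2\alpha}}\|u_0\|_{L^1}.
$$
Neither right side depends on $f$, and both constants are sharp for $f=0$.
\end{theorem}

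These estimates restrict the size and shape of the singularities. Let $\mathcal S[g]$ be the set of $x\in\rn$ for which there is no $c\in\rr$ with
$$
\lim_{r\to0}r^{-n}\int_{B(x,r)}|g-c|\,dy=0,
$$
and let $\mathcal H^d$ and $\dim_H$ denote Euclidean Hausdorff measure and dimension. For $\phi=0$, De Lellis, Otto and Westdickenberg \cite{DOW} constructed a rectifiable jump set for bounded solutions of genuinely nonlinear equations, and raised the question whether it carries all the entropy dissipation. Part (iii) below answers the corresponding question for supercritical fractal conservation laws in every dimension. It makes no claim about $\phi=0$.

\begin{corollary}\label{c1}
Assume \eqref{H}.

\noindent{\rm(i)} For almost every $t>0$,
$$
\dim_H\mathcal S[u(t)]\le n-\min\{1,m\sigma\}.
$$

\noindent{\rm(ii)} The set $\mathcal S[u(t)]$ is countably $\mathcal H^{n-1}$-rectifiable for almost every $t>0$ if $m\sigma>1$, and for every $t>0$ if $\sigma>1$.

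\smallskip
\noindent{\rm(iii)} If
$$
\begin{cases}
0<\alpha<1/2\ \ \&\ \ 1\le m<1+2\alpha;\\
f,\eta\in C^1\ \ \&\ \ q'=\eta'f',
\end{cases}
$$
then $u\in BV_{\rm loc}(\up)$, $(-\Delta)^\alpha\phi(u)\in L^1_{\rm loc}(\up)$, and
\begin{align*}
&\partial_t\eta(u)+\dive q(u)+\eta'(u)(-\Delta)^\alpha\phi(u)\\
&\qquad=\Big(\big(\eta(u^+)-\eta(u^-)\big)\nu_t+\big(q(u^+)-q(u^-)\big)\cdot\nu_x\Big)\,\mathcal H^n|_{J_u}.
\end{align*}
Here $J_u\subset\up$ is the rectifiable jump set of $u$, with unit normal $(\nu_t,\nu_x)$ and traces $u^\pm$.
\end{corollary}

\section{Basics of the $L^1$-modulus of continuity}\label{s2}

The proofs rest on three facts about increments, which we collect here.

\subsection{Reversal of the increments}
For a bounded measurable $g$, define $N_hg\ge0$ by
\begin{equation}\label{N}
|\delta_hg(x)|+|\delta_hg(x+h)|=|\delta_{2h}g(x)|+2N_hg(x).
\end{equation}
If the two increments on the left have opposite signs, then $N_hg(x)$ is the smaller of their absolute values. Otherwise it is zero. Equivalently, $N_hg(x)$ is the distance from $g(x+h)$ to the interval with endpoints $g(x)$ and $g(x+2h)$.

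We localize with a polynomial weight, as is customary for fractional diffusion (cf.\ \cite{BV}). Fix $x_0\in\rn$ and let
$$
\beta:=n+2\alpha,\qquad\rho(x):=(1+|x-x_0|^2)^{-\beta/2}.
$$
Then
\begin{equation}\label{rho}
|\nabla\rho|\le\beta\rho,\qquad|\nabla^2\rho|+|\Lambda\rho|\lesssim\rho.
\end{equation}
The derivative bounds follow by differentiation, and they give $|\Lambda_{<1}\rho|\lesssim\rho$. To bound $\Lambda_{>1}\rho$, let $|y|>1$. If $|y|\le|x-x_0|/2$ then $\rho(x+y)\lesssim\rho(x)$, and otherwise $|y|^{-\beta}\lesssim\rho(x)$. Hence $\int_{|y|>1}\rho(x+y)|y|^{-\beta}dy\lesssim\rho(x)$.

The next proposition bounds the loss in the triangle inequality \eqref{N} by the interaction between regions where $\delta_hg$ has different signs. Cinti, Serra and Valdinoci \cite{CSV} used an interaction of this kind, between a set and its translates, to bound the perimeter of stable nonlocal minimal surfaces.

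\begin{proposition}\label{p1}
Let $|g|\le M$ and $0<|h|\le1$.

\noindent{\rm(i)} The quantity $[g]_h:=e^{\beta|h|}|h|^{-1}\int_\rn\rho\,|\delta_hg|\,dx$ satisfies
$$
[g]_h\le[g]_{2h}+\frac{e^{2\beta}}{|h|}\int_\rn\rho\,N_hg\,dx.
$$

\noindent{\rm(ii)} If \eqref{H} holds, then $\kappa(N_hg)^m\le N_h\phi(g)$.

\noindent{\rm(iii)} If $z=\delta_hg$, and $\theta:\rn\to\{-1,0,1\}$ is measurable with $\theta z=|z|$, then
$$
|h|^{-2\alpha}\int_\rn\rho\,N_hg\,dx\lesssim
\iint_{\rn\times\rn}\rho(x)\,\frac{|z(y)|-\theta(x)z(y)}{|x-y|^{n+2\alpha}}\,dxdy,
$$
with a constant depending only on $n$ and $\alpha$.
\end{proposition}

\begin{proof}
(i) By \eqref{rho}, $\rho(x-h)\ge e^{-\beta|h|}\rho(x)$. Integrating \eqref{N} against $\rho$ therefore gives
$$
2e^{-\beta|h|}\int\rho\,|\delta_hg|\le\int\rho\,|\delta_{2h}g|+2\int\rho\,N_hg.
$$
Multiply this by $e^{2\beta|h|}/(2|h|)$.

(ii) Suppose that $b:=g(x+h)$ exceeds $a:=\max\{g(x),g(x+2h)\}$. Then $N_hg(x)=b-a$. Since $\phi$ is nondecreasing, $N_h\phi(g)(x)=\phi(b)-\phi(a)$, and \eqref{H} applies. The case in which $g(x+h)$ lies below both neighbouring values is symmetric. In all other cases $N_hg(x)=0$.

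(iii) The numerator $|z(y)|-\theta(x)z(y)$ is nonnegative, and it is at least $|z(y)|$ when $\theta(x)\ne\theta(y)$. So the double integral is at least $\int|z|Q\,dy$, where
$$
Q(y):=\int_{\{x:\,\theta(x)\ne\theta(y)\}}\frac{\rho(x)}{|x-y|^{n+2\alpha}}\,dx.
$$
If $N_hg(y)>0$, then $\theta(y)\ne\theta(y+h)$. Thus, for each $x\in B(y,|h|)$, the value $\theta(x)$ differs from at least one of $\theta(y)$ and $\theta(y+h)$. Such an $x$ is within distance $2|h|$ of both points, and $\rho(x)\approx\rho(y)$. Consequently
$$
Q(y)+Q(y+h)\gtrsim|h|^{-2\alpha}\rho(y).
$$
Since $N_hg(y)\le\min\{|z(y)|,|z(y+h)|\}$, we obtain for every $y$
$$
|h|^{-2\alpha}\rho(y)N_hg(y)\lesssim|z(y)|Q(y)+|z(y+h)|Q(y+h).
$$
Integration in $y$ finishes the proof.
\end{proof}

\subsection{Dissipation of the increments}
The double integral in Proposition \ref{p1}(iii) is the term discarded in the proof of $L^1$-contraction in \cite{A,CJ}. Its counterpart for the difference between a solution and a constant is the nonlocal dissipation measure of \cite{AAO}. We retain this term by working with smooth approximations.

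Let $\ep\in(0,1]$ run through a sequence tending to zero. Let $f_\ep$ and $\phi_\ep$ be mollifications of $f$ and $\phi$, normalized to vanish at $0$. Choose $u_0^\ep\in C_0^\infty(\rn)$ with $|u_0^\ep|\le M$ and $u_0^\ep\to u_0$ in $L^1$, and consider
\begin{equation}\label{visc}
\partial_tu^\ep+\dive f_\ep(u^\ep)+\Lambda\phi_\ep(u^\ep)=\ep\Delta u^\ep,\qquad u^\ep(0)=u_0^\ep.
\end{equation}
This problem is semilinear. On $L^1$ and $L^\infty$, the operators $\nabla e^{\ep t\Delta}$ and $\Lambda e^{\ep t\Delta}$ have norms $O((\ep t)^{-1/2})$ and $O((\ep t)^{-\alpha})$, both integrable at $t=0$. Moreover, all derivatives of $f_\ep$ and $\phi_\ep$ of positive order are bounded. Picard iteration in Duhamel's formula, followed by induction on the number of derivatives, gives a global smooth solution. On bounded time intervals, this solution and its time derivatives are bounded in $W^{k,1}\cap W^{k,\infty}$ for every $k$, with bounds depending on $\ep$.

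\begin{proposition}\label{p2}
There are $\lambda=\lambda(n,\alpha,L)>0$ and $c=c(n,\alpha)>0$ for which the following statements hold.

\noindent{\rm(i)} $u^\ep\to u$ in $C([0,T];L^1(\rn))$ for every $T<\infty$.

\noindent{\rm(ii)} For $a\le b$ and $t\ge0$,
$$
\int_\rn\rho\,\dist(u(t),[a,b])\,dx\le e^{\lambda t}\int_\rn\rho\,\dist(u_0,[a,b])\,dx.
$$
In particular, $|u|\le M$.

\noindent{\rm(iii)} For $0<|h|\le1$ and $0\le t_1<t_2$,
$$
e^{-\lambda t_2}[u(t_2)]_h+\frac c{|h|^{1+2\alpha}}\int_{t_1}^{t_2}\!e^{-\lambda t}\!\int_\rn\rho\,N_h\phi(u)\,dxdt
\le e^{-\lambda t_1}[u(t_1)]_h.
$$
\end{proposition}

\begin{proof}
{\it Step 1: Kato's inequality with its remainder.} Let $v$ be a spatial translate of $u^\ep$ or a constant, and set
$$
w:=v-u^\ep,\qquad z:=\phi_\ep(v)-\phi_\ep(u^\ep),\qquad\theta:=\sgn w.
$$
Then $\theta z=|z|\le L|w|$ and
\begin{equation}\label{w}
\partial_tw+\dive(\mathbf aw)+\Lambda z=\ep\Delta w,
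\end{equation}
where $\mathbf a:=\int_0^1f_\ep'(u^\ep+sw)\,ds$ is smooth and $|\mathbf a|\le L$. Almost everywhere, $\theta\partial_tw=\partial_t|w|$ and $\theta\dive(\mathbf aw)=\dive(\mathbf a|w|)$. In the sense of distributions, $\theta\Delta w\le\Delta|w|$. For the nonlocal term we have the identity
$$
\theta(x)\Lambda_{>r}z(x)=\Lambda_{>r}|z|(x)
+c_{n,\alpha}\int_{|x-y|>r}\frac{|z(y)|-\theta(x)z(y)}{|x-y|^{n+2\alpha}}\,dy.
$$

Let $\psi=\psi(x)\ge0$ be smooth and bounded, with bounded derivatives. If $v$ is a nonzero constant, assume also that $\psi=\rho$ or that $\psi$ has compact support. Multiply \eqref{w} by $\theta\psi$ and integrate. In the nonlocal term, use the identity above, move $\Lambda_{>r}$ from $|z|$ to $\psi$, and let $r\to0$; the remainder converges monotonically. For almost every $t$ this gives
\begin{equation}\label{kato}
\begin{split}
&\frac d{dt}\int\psi|w|\,dx+c_{n,\alpha}\iint\psi(x)\frac{|z(y)|-\theta(x)z(y)}{|x-y|^{n+2\alpha}}\,dxdy\\
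&\qquad\le\int|w|\big(L|\nabla\psi|+L|\Lambda\psi|+|\Delta\psi|\big)\,dx.
\end{split}
\end{equation}
For $\psi=\rho$, the right side is at most $\lambda\int\rho|w|$ by \eqref{rho}. This fixes $\lambda$.

We may also take $\theta=1_{\{w>0\}}$, for which $\theta z=z_+$ and $\theta\Lambda_{>r}z\ge\Lambda_{>r}(z_+)$. The same computation then gives $\frac d{dt}\int\rho w_+\le\lambda\int\rho w_+$, and likewise for $(-w)_+$. Taking $v=a$ and $v=b$ proves (ii) for $u^\ep$. In particular $|u^\ep|\le M$.

Next take $v=u^\ep(t,\cdot+h)$ and $\psi=\rho$ in \eqref{kato}, and apply Proposition \ref{p1}(iii) to $g=\phi_\ep(u^\ep(t))$. Multiplying by $e^{\beta|h|-\lambda t}/|h|$ and integrating in time proves (iii) for $u^\ep$ and $\phi_\ep$.

\smallskip
{\it Step 2: passage to the limit.} The choice $\psi=1$ in \eqref{kato} gives
$$
\|u^\ep(t)\|_{L^1}\le\|u_0^\ep\|_{L^1},\qquad\|\delta_hu^\ep(t)\|_{L^1}\le\|\delta_hu_0^\ep\|_{L^1}.
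$$
For $\ell\ge1$, take $v=0$ and a rescaled cutoff $\psi$ that vanishes on $B(0,\ell)$ and equals $1$ outside $B(0,2\ell)$. This gives
$$
\int_{|x|>2\ell}|u^\ep(t)|\le\int_{|x|>\ell}|u_0^\ep|+Ct\,(\ell^{-1}+\ell^{-2\alpha})\|u_0^\ep\|_{L^1}.
$$
Mollifying \eqref{visc} in $x$ at scale $r$ gives
$$
\|u^\ep(t)-u^\ep(t')\|_{L^1}\le2\sup_{|h|\le r}\|\delta_hu_0^\ep\|_{L^1}+C_r|t-t'|\,\|u_0^\ep\|_{L^1}.
$$
The constants $C$ and $C_r$ do not depend on $\ep$. By the Kolmogorov--Riesz and Arzel\`a--Ascoli theorems, $\{u^\ep\}$ is relatively compact in $C([0,T];L^1)$. Let $\bar u$ be a limit point.

Repeat Step 1 with $v=k$, now applying the nonlocal identity only to the part $|x-y|<r$ of $\Lambda$. This shows that $u^\ep$ satisfies \eqref{ent} with $f_\ep,\phi_\ep$ in place of $f,\phi$ and with the additional integrand $\ep|u^\ep-k|\Delta\psi$. Letting $\ep\to0$ gives \eqref{ent} for $\bar u$ whenever $\{\bar u=k\}$ is a null set, hence for all but countably many $k$. For an exceptional $k$, approach it from above and from below by nonexceptional values, and average the two limiting inequalities.

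Thus $\bar u$ is an entropy solution, and $\bar u=u$ by uniqueness. This proves (i). Statements (ii) and (iii) pass to the limit, since $N_hg(x)$ is a Lipschitz function of $g(x)$, $g(x+h)$ and $g(x+2h)$.
\end{proof}

\subsection{Reflection of the increments}
The last tool is an $L^1$ form of coupling by reflection; see \cite{BSW} for this coupling of subordinate Brownian motions. Reflection is a familiar way to control moduli of continuity in the supremum norm \cite{KNV,AC}.

\begin{proposition}\label{p3}
Let $G$ be a radial, radially nonincreasing probability density on $\rn$, and let $g$ be its one-dimensional marginal. If $v\in L^1(\rn)$, $|e|=1$ and $r>0$, then
$$
\|\delta_{2re}(G*v)\|_{L^1}\le\int_0^\infty\big(g(s-r)-g(s+r)\big)\|\delta_{2se}v\|_{L^1}\,ds.
$$
The factor $g(s-r)-g(s+r)$ is nonnegative, and $\|\delta_{2re}G\|_{L^1}=2\int_{-r}^rg$.
\end{proposition}

\begin{proof}
Put $\bar y:=y-2(y\cdot e)e$ and $D(y):=G(y-re)-G(y+re)$. Then $D(\bar y)=-D(y)$, and $D\ge0$ on $\{y\cdot e>0\}$. Hence
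\begin{align*}
G*v(x+re)-G*v(x-re)&=\int_\rn D(y)v(x+y)\,dy\\
&=\int_{y\cdot e>0}D(y)\big(v(x+y)-v(x+\bar y)\big)\,dy.
\end{align*}
Take the $L^1$ norm in $x$, and note that the integral of $D$ over the hyperplane $\{y\cdot e=s\}$ is $g(s-r)-g(s+r)$. The last assertion follows from $\|D\|_{L^1}=2\int_{y\cdot e>0}D$.
\end{proof}

\section{Proofs of Theorems \ref{t1}--\ref{t2} and Corollary \ref{c1}}\label{s3}

We now combine the propositions of Section \ref{s2}.

\subsection{Proof of Theorem \ref{t1}}
(i) By restarting the solution at time $t-1$ if necessary, we may assume $t\le1$. We may also assume $m>1$. Indeed, \eqref{H} with exponent $1$ implies \eqref{H} with exponent $1+\alpha$ and constant $\kappa(2M)^{-\alpha}$, and $\omega_\sigma$ is the same in the two cases. Set
$$
p:=\frac m{m-1},\qquad\gamma:=\frac{1+2\alpha-m}m,\qquad V(s,h):=e^{-\lambda s}[u(s)]_h.
$$
Then $m(p-1)=p$ and $\gamma p=\sigma-1$, and $V(\cdot,h)$ is continuous on $[0,1]$.

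Let $0<|h|\le1$. Proposition \ref{p1}(i)--(ii) and H\"older's inequality for the finite measure $\rho\,dx$ give
$$
\big(V(s,h)-V(s,2h)\big)_+^m\lesssim|h|^{-m}\int_\rn\rho\,N_h\phi(u(s))\,dx.
$$
Insert this in Proposition \ref{p2}(iii). We obtain a constant $c_1\approx1$ such that
\begin{equation}\label{chain}
V(t_2,h)+c_1|h|^{-m\gamma}\int_{t_1}^{t_2}\big(V(s,h)-V(s,2h)\big)_+^m\,ds\le V(t_1,h)
\end{equation}
for $0\le t_1<t_2\le1$.

This inequality transfers a bound from the shift $2h$ to the shift $h$. To be precise, let
$$
d(h):=\Big(\frac{p-1}{c_1}\Big)^{1/m}|h|^\gamma.
$$
We claim that for $A,B\ge0$,
\begin{equation}\label{step}
\begin{split}
&V(s,2h)\le B+A^ps^{1-p}\ \hbox{ on }(0,1]\\
&\qquad\Longrightarrow\quad V(s,h)\le B+\big(A+d(h)\big)^ps^{1-p}\ \hbox{ on }(0,1].
\end{split}
\end{equation}
Write $A_1:=A+d(h)$ and $W(s):=B+A_1^ps^{1-p}$, and note that $A_1^p-A^p\ge d(h)A_1^{p-1}$. At each time $s$ with $V(s,h)\ge W(s)$, we therefore have
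\begin{align*}
c_1|h|^{-m\gamma}\big(V(s,h)-V(s,2h)\big)_+^m
&\ge c_1|h|^{-m\gamma}\big(d(h)A_1^{p-1}s^{1-p}\big)^m\\
&=(p-1)A_1^ps^{-p}=-W'(s).
\end{align*}
Suppose that $V(t_2,h)>W(t_2)$ for some $t_2\in(0,1]$. Since $W(s)\to\infty$ as $s\to0$, there is a last time $t_1\in(0,t_2)$ at which $V(t_1,h)=W(t_1)$. Then \eqref{chain} gives
$$
V(t_2,h)\le W(t_1)+\int_{t_1}^{t_2}W'(s)\,ds=W(t_2),
$$
a contradiction. This proves \eqref{step}.

Now let $R=t^{1/(2\alpha)}$ and $r:=|h|/R\le1$. Choose the integer $J\ge0$ with $1/2<2^Jr\le1$. Since $|u|\le M$, we have $V(\cdot,2^Jh)\le B$ for some $B\lesssim1/R$. Starting from $A=0$, apply \eqref{step} successively to the shifts $2^{J-1}h,\dots,2h,h$. The result is
$$
V(t,h)\le B+t^{1-p}\Big(\sum_{j=0}^{J-1}d(2^jh)\Big)^p.
$$
Because $t^{1-p}=R^{-\sigma}$ and $\gamma p=\sigma-1$, it follows that
\begin{equation}\label{weighted}
\int_\rn\rho\,|\delta_hu(t)|\,dx\lesssim r+r\Big(\sum_{j=0}^{J-1}(2^jr)^\gamma\Big)^p\lesssim\omega_\sigma(r).
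\end{equation}
In the last step we used that the sum is $\lesssim r^\gamma$ if $\sigma<1$, equals $J\lesssim\ln(e/r)$ if $\sigma=1$, and is $\lesssim1$ if $\sigma>1$. As $\rho\approx1$ on $B(x_0,1)$, this is the required estimate. For $\sigma>1$ it bounds the difference quotients of $u(t)$ in $L^1_{\rm loc}$, so $u(t)\in BV_{\rm loc}$.

\medskip
(ii) In this part the constants may depend on $\tau$ and $T$. Let $s_0:=\sigma$ if $\sigma<1$, and $s_0:=1-\alpha$ otherwise. By \eqref{weighted} for small $h$, and by $|u|\le M$ for the remaining $h$,
$$
[u(\tau)]_h\lesssim|h|^{s_0-1},\quad\forall\,0<|h|\le1.
$$
Put $Z(h):=\int_\tau^T[\phi(u(t))]_h\,dt$. Propositions \ref{p1}(i) and \ref{p2}(iii) yield
$$
Z(h)-Z(2h)\lesssim\frac1{|h|}\int_\tau^T\!\!\int_\rn\rho\,N_h\phi(u)\,dxdt
\lesssim|h|^{2\alpha}[u(\tau)]_h\lesssim|h|^{2\alpha+s_0-1}.
$$
Choose $J\ge0$ with $1/2<2^J|h|\le1$. Then $Z(2^Jh)\lesssim1$, and so
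$$
Z(h)\lesssim1+\sum_{j=0}^{J-1}(2^j|h|)^{2\alpha+s_0-1}.
$$
If $\sigma<1$, then $2\alpha+s_0=m\sigma$. If $\sigma\ge1$, then both $2\alpha+s_0$ and $m\sigma$ exceed $1$. In either case, evaluating the sum gives the stated bound. Finally, $\kappa|\delta_hu|^m\le|\delta_h\phi(u)|$ by \eqref{H}. The Sobolev assertion follows by integrating the bound against $|h|^{-n-ms}\,dh$ over $|h|\le1$.

\medskip
(iii) In this part the constants may depend on $C_0$ and $s$. We test the estimate on rapidly oscillating data of small amplitude, as is done for hyperbolic equations in \cite{J}.

Fix $-M\le a<b\le M$ and $0\le\chi\in C_0^\infty(B(0,1))$ with $\int\chi=1$. For $0<r\le1/\pi$ and $\ell\ge2$, let
$$
\begin{cases}
h:=\pi re_1;\\
\xi(x):=\chi(x)\sin(x_1/r);\\
\zeta(x):=\xi(x)-\xi(x-h);\\
u_0(x):=\big(\frac{a+b}2+\frac{b-a}2\sgn\sin(x_1/r)\big)1_{B(0,\ell)}(x).
\end{cases}
$$
For every bounded $g$ we have $\int g\zeta=-\int\xi\,\delta_hg$. Hence the hypothesis gives $|\int u(1)\zeta|\lesssim r^s$. On the other hand,
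$$
\int u_0\zeta\,dx=(b-a)\int\chi(x)|\sin(x_1/r)|\,dx\gtrsim b-a,
$$
because the last integral is positive and continuous in $r$, and tends to $2/\pi$ as $r\to0$.

Splitting $\Lambda$ at the radius $r$ shows that
$$
\|\Lambda\zeta\|_{L^1}\lesssim r^{2-2\alpha}\|\nabla^2\zeta\|_{L^1}+r^{-2\alpha}\|\zeta\|_{L^1}\lesssim r^{-2\alpha}.
$$
Also $\int\Lambda\zeta=0$, and $|\Lambda\zeta|\le C_r\rho$ with $x_0=0$. The weak formulation of \eqref{eq} gives
$$
\int u_0\zeta\,dx-\int u(1)\zeta\,dx=\int_0^1\!\!\int\big(\phi(u)-\phi(a)\big)\Lambda\zeta\,dxdt.
$$
Here $|\phi(u)-\phi(a)|\le\phi(b)-\phi(a)+L\dist(u,[a,b])$. Using Proposition \ref{p2}(ii), we arrive at
$$
b-a\lesssim r^s+r^{-2\alpha}\big(\phi(b)-\phi(a)\big)+C_r\int_{|x|\ge\ell}\rho\,dx.
$$
Let $\ell\to\infty$. Then take $r=c_2(b-a)^{1/s}$, where $c_2>0$ is independent of $a,b$ and so small that $r\le1/\pi$ and the term $r^s$ is absorbed by the left side. We conclude that
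$$
\phi(b)-\phi(a)\gtrsim(b-a)r^{2\alpha}\approx(b-a)^{1+2\alpha/s}.
$$
This proves Theorem \ref{t1}.

\subsection{Proof of Theorem \ref{t2}}
In this case $\phi_\ep(u)=u$. Fix $\ep$, and let $G_t$ be the kernel of the multiplier $\exp(-t|\xi|^{2\alpha}-\ep t|\xi|^2)$. By Bochner subordination, $G_t$ is an average of centered isotropic Gaussian densities. It is thus a radial, radially nonincreasing probability density. Its marginals $g_t$ form a convolution semigroup on $\rr$. Define the odd functions
$$
H_0:=\sgn,\qquad H_t(r):=(g_t*\sgn)(r)=\int_{-r}^rg_t(s)\,ds.
$$
Let $\mathcal C_t$ be the class of all $v\in L^1\cap L^\infty$ such that
$$
\|\delta_{2re}v\|_{L^1}\le2\|u_0^\ep\|_{L^1}H_t(r),\quad\forall\,r>0\ \ \&\ \ |e|=1.
$$
The triangle inequality shows that $u_0^\ep\in\mathcal C_0$.

We split the equation into convection and diffusion, as in \cite{DGV,A}. Let $S_\tau$ be the entropy solution semigroup of $\partial_tv+\dive f_\ep(v)=0$, and let $P_\tau v:=G_\tau*v$. By Kruzhkov's theorem \cite{K}, $S_\tau$ is an $L^1$-contraction on $L^1\cap L^\infty$ and commutes with translations. Hence $S_\tau\mathcal C_t\subseteq\mathcal C_t$. Next, since $H_t$ is odd and $g_\tau$ is even,
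$$
\int_0^\infty\big(g_\tau(s-r)-g_\tau(s+r)\big)H_t(s)\,ds=(g_\tau*H_t)(r)=H_{t+\tau}(r).
$$
So Proposition \ref{p3} gives $P_\tau\mathcal C_t\subseteq\mathcal C_{t+\tau}$. Consequently,
\begin{equation}\label{split}
(P_{t/k}S_{t/k})^ku_0^\ep\in\mathcal C_t,\quad\forall\,k=1,2,3,\dots
\end{equation}

These functions converge to $u^\ep(t)$. Indeed, the functions $v=u^\ep(s)$, $0\le s\le t$, are bounded in every $W^{j,1}\cap W^{j,\infty}$. By the method of characteristics, there is a common $\tau_0>0$ such that $S_\tau v$ is a classical solution for $0\le\tau\le\tau_0$ and is bounded in the same spaces. Taylor's formula in $L^1$ then gives
$$
P_\tau S_\tau v=v+\tau\big(\ep\Delta v-\Lambda v-\dive f_\ep(v)\big)+O(\tau^2)=u^\ep(s+\tau)+O(\tau^2),
$$
uniformly in $s$. As $P_\tau S_\tau$ is an $L^1$-contraction, the total error after $k$ steps of length $t/k$ is $O(1/k)$. Letting $k\to\infty$ in \eqref{split}, we get $u^\ep(t)\in\mathcal C_t$.

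Now let $\ep\to0$. By dominated convergence in the Fourier integral, $g_t$ tends uniformly to the marginal of $K_t^{(\alpha)}$, which is
$$
k_t(s):=\frac1\pi\int_0^\infty e^{-t\xi^{2\alpha}}\cos(s\xi)\,d\xi.
$$
Proposition \ref{p2}(i) and the last assertion of Proposition \ref{p3} yield
$$
\|\delta_hu(t)\|_{L^1}\le2\|u_0\|_{L^1}\int_{-|h|/2}^{|h|/2}k_t(s)\,ds
=\|u_0\|_{L^1}\big\|\delta_hK_t^{(\alpha)}\big\|_{L^1}.
$$
Divide by $|h|$ and let $h\to0$ along $e$. The bound for $\partial_eu(t)$ follows, since
$$
2k_t(0)=\frac2\pi\,\Gamma\Big(1+\frac1{2\alpha}\Big)\,t^{-\frac1{2\alpha}}.
$$

For sharpness, take $f=0$ and let $u_0$ run through a nonnegative approximate identity. Then $u(t)\to K_t^{(\alpha)}$ in $L^1$, so the first constant cannot be lowered. The same is true of the second, because total variation is lower semicontinuous and $|\partial_eK_t^{(\alpha)}|(\rn)=2k_t(0)$.

\subsection{Proof of Corollary \ref{c1}}
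By \eqref{H}, $\phi$ is a homeomorphism of $[-M,M]$ onto its image. Therefore $\mathcal S[u(t)]=\mathcal S[\phi(u(t))]$.

\medskip
(i) Let $0<s<\min\{1,m\sigma\}$ and $g:=\phi(u(t))$. By Theorem \ref{t1}(ii) and Fubini's theorem, for almost every $t$ the function
$$
F(x):=\int_{|h|<1}\frac{|\delta_hg(x)|}{|h|^{n+s}}\,dh
$$
is locally integrable. Fix such a $t$, and fix $d\in(n-s,n)$. Since $F\in L^1_{\rm loc}$ and $d<n$, we have $\int_{B(x,r)}F=o(r^d)$ as $r\to0$ for $\mathcal H^d$-almost every $x$; see \cite[Section 2.4.3]{EG}. Write $g_{x,r}$ for the mean of $g$ over $B(x,r)$. At each such $x$,
$$
r^{-n}\int_{B(x,r)}|g-g_{x,r}|\,dy\lesssim r^{s-n}\int_{B(x,r)}F\,dy=o(r^{d+s-n}).
$$
The exponent $d+s-n$ is positive. Summing over dyadic radii shows that $g_{x,r}$ converges as $r\to0$ and that $x\notin\mathcal S[g]$. Hence $\dim_H\mathcal S[g]\le n-s$. Now let $s$ increase to $\min\{1,m\sigma\}$ along a sequence.

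\medskip
(ii) If $\sigma>1$, then $u(t)\in BV_{\rm loc}$ for every $t>0$ by Theorem \ref{t1}(i). If $m\sigma>1$, apply Fatou's lemma to Theorem \ref{t1}(ii) along the shifts $h=e_i/j$, $j\to\infty$. This gives $\phi(u(t))\in BV_{\rm loc}$ for almost every $t$. In both cases the assertion follows from the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, by which $\mathcal S[g]$ is countably $\mathcal H^{n-1}$-rectifiable for every $g\in BV_{\rm loc}(\rn)$.

\medskip
(iii) By Theorem \ref{t1}(i) and $2\alpha<1$, for $t\ge\tau>0$ we have
$$
\int_{B(x_0,1)}\int_\rn\frac{|\delta_h\phi(u)(t,x)|}{|h|^{n+2\alpha}}\,dhdx
\le C_\tau\int_\rn\frac{\min\{|h|,1\}}{|h|^{n+2\alpha}}\,dh<\infty.
$$
Thus $\Lambda\phi(u)\in L^1_{\rm loc}(\up)$. By the same theorem, the spatial derivatives of $u$ and $f(u)$ are locally finite measures on $\up$. Equation \eqref{eq} then shows that $\partial_tu$ is one too, so $u\in BV_{\rm loc}(\up)$.

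Let $\tilde u$ be the approximate limit of $u$. Let $\tilde Du$ be the diffuse part of the space-time derivative $Du$, that is, the sum of its absolutely continuous and Cantor parts. For $\Phi\in C^1$, Vol'pert's chain rule \cite[Theorem 3.96]{AFP} reads
$$
D\Phi(u)=\Phi'(\tilde u)\tilde Du+\big(\Phi(u^+)-\Phi(u^-)\big)(\nu_t,\nu_x)\,\mathcal H^n|_{J_u}.
$$
The diffuse part of \eqref{eq} is therefore
$$
\tilde D_tu+f'(\tilde u)\cdot\tilde D_xu+\Lambda\phi(u)\,dxdt=0.
$$
Multiplying by $\eta'(\tilde u)$ shows that the measure
$$
\partial_t\eta(u)+\dive q(u)+\eta'(u)\Lambda\phi(u)
$$
has no diffuse part. By the chain rule, its jump part is the one stated in the corollary.

\end{document}
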